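\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Leh}{\operatorname{Leh}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\Acode}{\textup{A-code}}
\newcommand{\Rcode}{\textup{R-code}}
\newcommand{\Ccode}{\textup{C-code}}

\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf Nontrivial inv-Wilf Equivalences of Single Patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two patterns are inv-Wilf equivalent if, for every $n$, the inversion number has the same distribution over the permutations of length $n$ avoiding one as over those avoiding the other. Dokos, Dwyer, Johnson, Sagan and Selsor conjectured that every such equivalence comes from a symmetry of the square. The known counterexamples involve sets of more than one pattern. We show that the conjecture fails for single patterns of every length at least six: the patterns $231\oplus\tau$ and $312\oplus\tau$ are inv-Wilf equivalent for every permutation $\tau$, and this equivalence is trivial only when $\tau$ is an involution. To prove this, we encode both the $231$-avoiding and the $312$-avoiding transversals of a Ferrers board by the same set of labelings of a forest. The resulting bijection rearranges the entries of the Lehmer code, so it preserves the inversion number. It also proves the conjecture of Baxter and Jaggard that $231$ and $312$ are even-shape-Wilf equivalent. Together with their computations, this completes the classification of the patterns of length six under inv-Wilf equivalence and under even-Wilf equivalence.
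\end{abstract}

\section{Introduction}

The subject of this paper is a $q$-analogue of Wilf equivalence, proposed by Sagan and Savage \cite{SS} and developed for the inversion number by Dokos, Dwyer, Johnson, Sagan and Selsor \cite{DDJSS}.

Write $S_n$ for the symmetric group on $\{1,2,\ldots,n\}$. A \emph{copy} of a pattern $\pi\in S_k$ in $\sigma=\sigma_1\sigma_2\cdots\sigma_n\in S_n$ is a subsequence of $\sigma$ whose entries are in the same relative order as those of $\pi$. If there is no copy, then $\sigma$ \emph{avoids} $\pi$. Let $S_n(\pi)$ be the set of permutations in $S_n$ that avoid $\pi$, let $\inv(\sigma)$ be the number of pairs $i<j$ with $\sigma_i>\sigma_j$, and put
$$I_n(\pi;q)=\sum_{\sigma\in S_n(\pi)}q^{\inv(\sigma)}.$$
The patterns $\pi$ and $\pi'$ are \emph{inv-Wilf equivalent} if $I_n(\pi;q)=I_n(\pi';q)$ for all $n$. The same definition applies to sets of patterns.

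Four of the eight symmetries of the square preserve the inversion number. They send $\pi\in S_k$ to
$$\pi,\qquad \pi^{-1},\qquad \pi^{rc},\qquad (\pi^{rc})^{-1},$$
where $\pi^{rc}_i=k+1-\pi_{k+1-i}$. These four patterns are inv-Wilf equivalent, and such equivalences are called \emph{trivial}. Dokos et al.\ \cite[Conjecture 2.4]{DDJSS} conjectured that there are no others, and they verified this for single patterns of length at most five and for all subsets of $S_3$. Nontrivial equivalences between sets of two patterns were found by Chan \cite{Chan} and by Trongsiriwat \cite{Tron}. For instance, it is shown in \cite{Tron} that $\{312,32415\}$ and $\{312,24315\}$ are inv-Wilf equivalent. To our knowledge, the case of single patterns has remained open.

We settle this case in the negative. For $\alpha\in S_k$, let $\alpha\oplus\tau$ be the permutation obtained by adding $k$ to each entry of $\tau$ and writing the result after $\alpha$. We shall prove that
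\begin{equation}\label{main}
I_n(231\oplus\tau;q)=I_n(312\oplus\tau;q)
\end{equation}
for every permutation $\tau$ and every $n$, and that this equivalence is nontrivial exactly when $\tau\neq\tau^{-1}$. A shortest counterexample to the conjecture is the pair $231564$ and $312564$.

The case $q=1$ of (\ref{main}) is a theorem of Stankova and West \cite{SW}. They showed that $231$ and $312$ are \emph{shape-Wilf equivalent}, which means that each Ferrers board has equally many transversals avoiding either pattern. The passage from boards to the patterns $231\oplus\tau$ and $312\oplus\tau$ is an argument of Backelin, West and Xin \cite{BWX}. Bijective proofs of the shape-Wilf equivalence were given by Jel\'{\i}nek \cite{Jel}, who used generating trees of matchings, and by Bloom and Saracino \cite{BS}, who labeled the border of the board by lengths of increasing subsequences. The latter labeling was applied to enumeration by Bloom and Elizalde \cite{BE}.

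These results leave open even the parity of the inversion number. Baxter and Jaggard \cite{BJ} call two patterns \emph{even-Wilf equivalent} if they are avoided by equally many even permutations of each length, and \emph{even-shape-Wilf equivalent} if they are avoided by equally many even transversals of each Ferrers board. They conjectured \cite[Section 5.3]{BJ} that $231$ and $312$ are even-shape-Wilf equivalent, having checked all boards inside a $9\times 9$ square. This was the one statement missing from their classification of the patterns of length six.

Both problems are resolved by one bijection. Let $S_\lambda(\pi)$ be the set of $\pi$-avoiding transversals of a Ferrers board $\lambda$ with $n$ columns and $|\lambda|$ cells. We attach to $\lambda$ a forest $T_\lambda$ and a set $\Lab_\lambda$ of labelings of its vertices. Reading a transversal by columns gives a labeling that we call its C-code, and reading it by rows gives its R-code. We show that the C-code maps $S_\lambda(231)$ bijectively onto $\Lab_\lambda$, and that the R-code does the same for $S_\lambda(312)$. It follows that
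$$\sum_{\sigma\in S_\lambda(231)}q^{\inv(\sigma)}
=\sum_{\sigma\in S_\lambda(312)}q^{\inv(\sigma)}
=q^{n^2-|\lambda|}\sum_{\ell\in\Lab_\lambda}\ \prod_{x\in T_\lambda}q^{\ell(x)}.$$
In particular, the conjecture of Baxter and Jaggard is true.

As in the work of Foata and Han \cite{FH}, our bijection is one code followed by the inverse of the other. It preserves the whole multiset of entries of the Lehmer code. We prove that the argument of Backelin, West and Xin retains this multiset, which gives a refinement of (\ref{main}). Using the computations in \cite{BJ}, we then deduce that the patterns of length six form $228$ inv-Wilf classes and $216$ even-Wilf classes.

\section{The Lehmer code on a Ferrers board}

In this section, we interpret the Lehmer code and the A-code of a transversal as maps on a forest. We then determine which maps come from $231$-avoiding and from $312$-avoiding transversals.

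A \emph{Ferrers board} of order $n$ is given by a sequence $\lambda=(\lambda_1,\ldots,\lambda_n)$ with $n\geq\lambda_1\geq\cdots\geq\lambda_n$ and $\lambda_i\geq n+1-i$ for all $i$. It consists of the cells $(i,j)$ with $1\leq j\leq\lambda_i$. Here $i$ is the column, counted from the left, and $j$ is the row, counted from the bottom. A \emph{transversal} of $\lambda$ is a permutation $\sigma\in S_n$ all of whose \emph{points} $(i,\sigma_i)$ lie in $\lambda$. The inequalities $\lambda_i\geq n+1-i$ say precisely that a transversal exists. Let $S_\lambda$ be the set of transversals. The inversion number of a transversal is its inversion number as a permutation.

In a transversal, a copy of a pattern counts only if its \emph{corner}, the cell in its rightmost column and its highest row, lies in $\lambda$. This convention defines $S_\lambda(\pi)$, and for the square board we recover $S_n(\pi)$. Let $\lambda'_j$ be the length of row $j$. Then $\lambda'$ is the transposed board, and $\sigma\mapsto\sigma^{-1}$ is a bijection from $S_\lambda(\pi)$ to $S_{\lambda'}(\pi^{-1})$.

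The \emph{rank} of the point $(i,\sigma_i)$ is the number
$$b_i=|\{h\mid h\leq i,\ \sigma_h\leq\sigma_i\}|$$
of points weakly southwest of it. Listing the ranks by columns gives the Lehmer code \cite{Lehmer}, in the normalization of \cite{FH},
$$\Leh\sigma=(b_1,b_2,\ldots,b_n).$$
Listing them by rows gives the A-code of Foata and Han \cite{FH},
$$\Acode~\sigma=\Leh\sigma^{-1}=(a_1,a_2,\ldots,a_n),\qquad a_{\sigma_i}=b_i.$$
We write $\Rank\sigma$ for the multiset of ranks. Exactly $i-b_i$ entries to the left of $\sigma_i$ exceed $\sigma_i$, so that
\begin{equation}\label{inv-rank}
\inv(\sigma)=\sum_{i=1}^n(i-b_i)=\sum_{j=1}^n(j-a_j);
\end{equation}
see also \cite[Lemma 2.2]{CGG}. Thus $\Rank\sigma$ determines $\inv(\sigma)$.

To define the forest, follow the border of $\lambda$ from its upper left corner to its lower right corner. There is an east step on top of each column and a south step at the end of each row, and the rows are met in the order $n,n-1,\ldots,1$. Write an opening bracket for each east step and a closing bracket for each south step. The bracket of row $j$ is preceded by $\lambda'_j$ opening brackets and $n-j$ closing brackets. Since $\lambda'_j>n-j$, the word is balanced.

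The vertices of $T_\lambda$ are the matched pairs of brackets. Each vertex $v$ has a column $\col(v)$ and a row $\row(v)$, and we let $v_j$ be the vertex with row $j$. We write $x\prec v$ if the pair $x$ encloses the pair $v$, and we call $x$ an \emph{ancestor} of $v$ if $x\preceq v$. In particular, $v$ is an ancestor of itself. This makes $T_\lambda$ a rooted forest. The \emph{depth} $d(v)$ is the number of ancestors of $v$, and $v$ has one ancestor at each of the depths $1,2,\ldots,d(v)$. The ancestors of $v_j$ are the pairs that are open just before $v_j$ closes. Hence
\begin{equation}\label{depth}
d(v_j)=\lambda'_j-n+j.
\end{equation}
Clearly $x\preceq v_j$ implies $\row(x)\leq j$. A pair whose closing bracket lies inside $x$ is enclosed by $x$, and so
\begin{equation}\label{interval}
x\preceq v_j\ \text{ and }\ \row(x)\leq h\leq j\quad\Longrightarrow\quad x\preceq v_h.
\end{equation}
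Transposing the board reflects the word of brackets. We may therefore identify $T_{\lambda'}$ with $T_\lambda$, the roles of $\row$ and $\col$ being exchanged.

For example, the board $\lambda=(5,5,5,5,3)$ has the word $(\,(\,(\,(\,)\,)\,(\,)\,)\,)$, and its forest is as follows.
\[
\begin{array}{c|ccccc}
 & v_1 & v_2 & v_3 & v_4 & v_5\\ \hline
\text{column} & 1 & 2 & 5 & 3 & 4\\
\text{parent} & - & v_1 & v_2 & v_2 & v_4\\
\text{depth} & 1 & 2 & 3 & 3 & 4
\end{array}
\]

An \emph{ancestor map} is a function $f\colon T_\lambda\to T_\lambda$ with $f(v)\preceq v$ for all $v$. Let $\sigma\in S_\lambda$ have A-code $(a_1,\ldots,a_n)$ and Lehmer code $(b_1,\ldots,b_n)$. The \emph{row map} of $\sigma$ sends each vertex $v$ to its ancestor of depth $a_{\row(v)}$. The \emph{column map} of $\sigma$ sends $v$ to its ancestor of depth $b_{\col(v)}$. The next lemma justifies these definitions. It is a form of the classical encoding of matchings by weighted Dyck paths; see, for example, \cite{KZ}.

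\begin{lemm}\label{lem-maps}
The row map and the column map are well defined. Each of them gives a bijection from $S_\lambda$ to the set of ancestor maps of $T_\lambda$.
\end{lemm}

\pf Choose the points of a transversal one row at a time, from the top down. When we reach row $j$, the $n-j$ points already chosen lie in the first $\lambda'_j$ columns. By (\ref{depth}), exactly $d(v_j)$ columns are available for row $j$, whatever the earlier choices were. In terms of the final transversal $\sigma$, the available columns form the set
$$L_j=\{i\mid i\leq\lambda'_j,\ \sigma_i\leq j\},$$
which we regard as an increasing list. By the definition of rank, $\sigma^{-1}(j)$ is the $a_j$-th entry of $L_j$. So the A-code is a bijection from $S_\lambda$ to the set of sequences with $1\leq a_j\leq d(v_j)$ for all $j$. This is the assertion for the row map. The column map of $\sigma$ is the row map of $\sigma^{-1}\in S_{\lambda'}$, so the other assertion follows. \qed

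\medskip
We shall use the lists $L_j$ again. Note that $L_{j-1}$ is obtained from $L_j$ by deleting the $a_j$-th entry and appending the columns $i$ with $\lambda'_j<i\leq\lambda'_{j-1}$.

Suppose that a linear order on the vertices of $T_\lambda$ is given. A \emph{conflict} of an ancestor map $f$ is a pair of vertices $(u,v)$ such that $u$ comes before $v$ in this order and
$$f(u)\prec f(v)\preceq u.$$
Two orders will be needed. The \emph{row order} lists the vertices by decreasing row, and the \emph{column order} lists them by decreasing column. In the above example, these are $v_5,v_4,v_3,v_2,v_1$ and $v_3,v_5,v_4,v_2,v_1$. Conflicts in these two orders detect our two patterns.

\begin{lemm}\label{lem-conflict}
A transversal $\sigma\in S_\lambda$ avoids $312$ if and only if its row map has no conflict in the row order. It avoids $231$ if and only if its column map has no conflict in the column order.
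\end{lemm}

\pf Since $231^{-1}=312$, the second assertion is the first one applied to $\sigma^{-1}\in S_{\lambda'}$. To prove the first, let $f$ be the row map of $\sigma$, so that $f(v_j)$ has depth $a_j$.

Suppose that $f$ has a conflict $(v_j,v_h)$, where $j>h$, and choose one with $j-h$ as small as possible. Put $x=f(v_h)$ and $t=d(x)=a_h$. From $f(v_j)\prec x\preceq v_j$ and $\row(x)\leq h<j$ we get
$$a_j<t<d(v_j).$$
Let $h<m<j$. By (\ref{interval}), $x$ is an ancestor of $v_m$. If $a_m<t$, then $(v_m,v_h)$ is a conflict. If $a_m=t$, then $f(v_m)=x$ and $(v_j,v_m)$ is a conflict. Both contradict the minimality of $j-h$, so $a_m>t$.

Now let $y$ and $z$ be the entries in places $t$ and $t+1$ of $L_j$. Since $a_j<t$, they occupy places $t-1$ and $t$ of $L_{j-1}$. Since $a_m>t$ for $h<m<j$, they occupy the same two places of $L_h$. As $a_h=t$, we find that $\sigma_z=h$ and $\sigma_y<h$. Thus the columns $\sigma^{-1}(j)<y<z$ carry the values $j,\sigma_y,h$, which form the pattern $312$. The corner $(z,j)$ lies in $\lambda$ because $z\in L_j$.

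Conversely, suppose that $\sigma$ has a copy of $312$, and let $j$ be its largest value. All three columns of the copy belong to $L_j$. Hence the values of $\sigma$ do not decrease along the part of $L_j$ to the right of $\sigma^{-1}(j)$. This part therefore has two adjacent entries $y<z$ with $\sigma_y<\sigma_z$. Put $h=\sigma_z$, so that $h<j$. The columns $y$ and $z$ are adjacent in $L_m$ for all $h\leq m\leq j$. Let $p_m$ be the place of $z$ in $L_m$.

We have $a_j<p_j$. Let $l$ be the smallest index with $h<l\leq j$ and $a_l<p_l$, and put $t=p_l-1$. The entry deleted from $L_l$ is not $y$, which is in place $t$. So $a_l<t$, and $z$ moves to place $t$ of $L_{l-1}$. For $h<m<l$, the entry deleted from $L_m$ is not $z$, and by the choice of $l$ it is not to the left of $z$. Hence $z$ stays in place $t$, and we obtain
$$a_h=t,\qquad a_m>t\quad\text{for } h<m<l.$$
Also $d(v_l)\geq p_l>t$. Thus $v_l,v_{l-1},\ldots,v_{h+1}$ all have depth greater than $t$. Let $x$ be the ancestor of $v_l$ of depth $t$. It is none of these vertices, so $\row(x)\leq h$. By (\ref{interval}) we have $x\preceq v_h$, whence $x=f(v_h)$. Since $a_l<t$, it follows that $f(v_l)\prec f(v_h)\preceq v_l$. So $(v_l,v_h)$ is a conflict. \qed

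\section{A bijection on transversals}

In this section, we show that the ancestor maps without conflicts are encoded by a set of labelings that does not depend on the linear order. This yields a bijection from $S_\lambda(231)$ to $S_\lambda(312)$ that preserves $\Rank$, and with it the conjecture of Baxter and Jaggard.

For a function $\ell$ from $T_\lambda$ to the nonnegative integers, put
$$\ell^+(x)=1+\sum_{y\text{ a child of }x}\ell(y).$$
Let $\Lab_\lambda$ be the set of those $\ell$ such that $\ell(x)\leq\ell^+(x)$ for every vertex $x$ and $\ell(x)=0$ for every root $x$. Apart from the conventions at leaves and roots, this is the rule that defines the $\beta(0,1)$-trees of Cori, Jacquard and Schaeffer \cite{CJS}, which B\'ona \cite{Bona} used to count $1342$-avoiding permutations.

For an ancestor map $f$ and a vertex $x$, define
$$W(x)=\{u\mid f(u)\preceq x\preceq u\},\qquad P(x)=\{u\mid f(u)\prec x\preceq u\}.$$
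If each vertex $u$ travels towards its root and stops at $f(u)$, then $W(x)$ is the set of vertices that reach $x$, and $P(x)$ is the set of those that go past $x$. The \emph{load} of $f$ is the function $\ell(x)=|P(x)|$.

\begin{lemm}\label{lem-load}
Fix any linear order on the vertices of $T_\lambda$. The load of every ancestor map belongs to $\Lab_\lambda$, and every $\ell\in\Lab_\lambda$ is the load of exactly one ancestor map without conflicts.
\end{lemm}

\pf The definitions give
\begin{equation}\label{WP}
W(x)=\{x\}\cup\bigcup_{y\text{ a child of }x}P(y),\qquad P(x)\subseteq W(x),
\end{equation}
where the union is disjoint, and $P(x)=\emptyset$ when $x$ is a root. So the load $\ell$ of $f$ satisfies $|W(x)|=\ell^+(x)$, and it belongs to $\Lab_\lambda$. Moreover,
\begin{equation}\label{fiber}
W(x)\setminus P(x)=f^{-1}(x),
\end{equation}
so the sets $P(x)$ determine $f$.

Conversely, choose sets $W(x)$ and $P(x)$ subject to (\ref{WP}), working from the leaves to the roots and taking $P(x)=\emptyset$ at each root. For a vertex $u$, let $f(u)$ be the first vertex $x$ on the path from $u$ to its root such that $u\notin P(x)$. By (\ref{WP}), $u$ lies in $W(x)$ exactly when $f(u)\preceq x\preceq u$, and it lies in $P(x)$ exactly when $f(u)\prec x\preceq u$. Thus ancestor maps correspond bijectively to such choices.

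By (\ref{fiber}), a conflict is a pair $(u,v)$ with $u$ before $v$ such that $u\in P(x)$ and $v\in W(x)\setminus P(x)$ for some $x$. Hence $f$ has no conflict if and only if each $P(x)$ is a final segment of $W(x)$ in the given order. So, for a prescribed load $\ell\in\Lab_\lambda$, we must let $P(x)$ consist of the last $\ell(x)$ elements of $W(x)$. This is possible at every step, because $\ell(x)\leq\ell^+(x)=|W(x)|$. \qed

\medskip
For $\sigma\in S_\lambda$, we define the \emph{C-code} of $\sigma$ to be the load of its column map, and the \emph{R-code} of $\sigma$ to be the load of its row map. Applying Lemma \ref{lem-load} to the column order and to the row order, and using Lemmas \ref{lem-maps} and \ref{lem-conflict}, we get two encodings by the same set.

\begin{prop}\label{prop-codes}
The maps
$$\Ccode\colon S_\lambda(231)\longrightarrow\Lab_\lambda\qquad\text{and}\qquad \Rcode\colon S_\lambda(312)\longrightarrow\Lab_\lambda$$
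are bijections.
\end{prop}

The ranks and the inversion number are read from the two codes by the same formulas.

\begin{lemm}\label{lem-stat}
Let $\ell$ be either the C-code or the R-code of $\sigma\in S_\lambda$. Then the multiplicity of $t$ in $\Rank\sigma$ equals
\begin{equation}\label{mult}
\sum_{d(x)=t}\bigl(\ell^+(x)-\ell(x)\bigr),
\end{equation}
and
\begin{equation}\label{inv-load}
\inv(\sigma)=n^2-|\lambda|+\sum_{x\in T_\lambda}\ell(x).
\end{equation}
\end{lemm}

\pf Let $f$ be the column map or the row map of $\sigma$, as the case may be. Then $\Rank\sigma$ is the multiset of the depths $d(f(v))$ for $v\in T_\lambda$. By (\ref{fiber}), $|f^{-1}(x)|=\ell^+(x)-\ell(x)$, which gives (\ref{mult}). Next, a vertex $u$ belongs to $P(x)$ for exactly $d(u)-d(f(u))$ vertices $x$. Using (\ref{depth}) and (\ref{inv-rank}), we obtain
$$\sum_{x\in T_\lambda}\ell(x)=\sum_{j=1}^n(\lambda'_j-n+j)-\sum_{j=1}^n a_j=|\lambda|-n^2+\inv(\sigma),$$
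which is (\ref{inv-load}). \qed

\medskip
Proposition \ref{prop-codes} and Lemma \ref{lem-stat} together give the main result on Ferrers boards.

\begin{theo}\label{thm-board}
For every Ferrers board $\lambda$ of order $n$, the map
$$\phi_\lambda=(\Rcode)^{-1}\circ\Ccode$$
is a bijection from $S_\lambda(231)$ to $S_\lambda(312)$ such that $\Rank\phi_\lambda(\sigma)=\Rank\sigma$. In particular, it preserves the inversion number, and
\begin{equation}\label{gf}
\sum_{\sigma\in S_\lambda(231)}q^{\inv(\sigma)}
=\sum_{\sigma\in S_\lambda(312)}q^{\inv(\sigma)}
=q^{n^2-|\lambda|}\sum_{\ell\in\Lab_\lambda}\ \prod_{x\in T_\lambda}q^{\ell(x)}.
\end{equation}
\end{theo}

For example, take $\lambda=(5,5,5,5,3)$ and $\sigma=5\,3\,1\,4\,2$. This transversal avoids $231$, since the corner of the subsequence $3\,4\,2$ is outside the board. We have $\Leh\sigma=(1,1,1,3,2)$. So the column map sends $v_1,\ldots,v_5$ to $v_1,v_1,v_2,v_1,v_4$, and the C-code takes the values $0,2,1,1,1$. Decoding this labeling in the row order proceeds as follows.
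\[
\begin{array}{c|c|l|l|l}
x & \ell(x) & W(x) & P(x) & f^{-1}(x)\\ \hline
v_5 & 1 & v_5 & v_5 & \emptyset\\
v_4 & 1 & v_5,v_4 & v_4 & v_5\\
v_3 & 1 & v_3 & v_3 & \emptyset\\
v_2 & 2 & v_4,v_3,v_2 & v_3,v_2 & v_4\\
v_1 & 0 & v_3,v_2,v_1 & \emptyset & v_3,v_2,v_1
\end{array}
\]
The resulting row map corresponds to the A-code $(1,1,1,2,3)$, and therefore $\phi_\lambda(\sigma)=3\,4\,5\,2\,1$. Both transversals have seven inversions. For this board, the polynomial in (\ref{gf}) is
$$q^2(1+4q+6q^2+7q^3+6q^4+4q^5+3q^6+q^7+q^8).$$

Since $\phi_\lambda$ preserves the inversion number, it restricts to a bijection between the even transversals. This proves the conjecture of Baxter and Jaggard \cite{BJ}.

\begin{coro}\label{cor-even}
The patterns $231$ and $312$ are even-shape-Wilf equivalent.
\end{coro}

\section{A bijection on pattern-avoiding permutations}

In this section, we extend $\phi_\lambda$ to the patterns $231\oplus\tau$ and $312\oplus\tau$, and we determine when the resulting inv-Wilf equivalence is nontrivial. We use the decomposition of Backelin, West and Xin \cite{BWX}. Baxter and Jaggard \cite{BJ} observed that it is compatible with the sign of a permutation. We need its compatibility with $\Rank$, so we give the argument in full.

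Fix a nonempty permutation $\tau$ and a Ferrers board $\lambda$. For $\sigma\in S_\lambda$, let $D(\sigma)$ be the set of cells $(i,j)$ such that some copy of $\tau$ in the transversal $\sigma$ lies strictly northeast of $(i,j)$. Then $D(\sigma)$ is contained in $\lambda$, and it contains every cell weakly southwest of any of its cells. A point of $\sigma$ is \emph{inner} if it lies in $D(\sigma)$, and \emph{outer} otherwise.

Let $X$ and $Y$ be the sets of columns and of rows of the inner points. After the columns in $X$ and the rows in $Y$ are renumbered consecutively, the cells of $D(\sigma)\cap(X\times Y)$ form a Ferrers board $\mu$, possibly empty, and the inner points form a transversal $\bar\sigma$ of $\mu$. For any $\rho\in S_\mu$, let $\sigma[\rho]$ be the transversal of $\lambda$ obtained by keeping the outer points of $\sigma$ and placing $\rho$ on $D(\sigma)\cap(X\times Y)$. Thus $\sigma[\bar\sigma]=\sigma$.

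\begin{lemm}\label{lem-transfer}
Let $\sigma\in S_\lambda$ and $\rho\in S_\mu$.
\begin{itemize}
\item[\rm(i)] We have $D(\sigma[\rho])=D(\sigma)$.
\item[\rm(ii)] For a nonempty pattern $\alpha$, the transversal $\sigma[\rho]$ of $\lambda$ avoids $\alpha\oplus\tau$ if and only if the transversal $\rho$ of $\mu$ avoids $\alpha$.
\item[\rm(iii)] Each outer point has the same rank in $\sigma[\rho]$ as in $\sigma$, and the ranks of the remaining points of $\sigma[\rho]$ form the multiset $\Rank\rho$.
\end{itemize}
\end{lemm}

\pf Write $D=D(\sigma)$, and let $(i,j)\in D$. Among the copies of $\tau$ in $\sigma$ strictly northeast of $(i,j)$, choose one whose first column is as large as possible. If one of its points were inner, then a copy strictly northeast of that point would have a larger first column. So the chosen copy consists of outer points, and it is also a copy in $\sigma[\rho]$. Hence $D\subseteq D(\sigma[\rho])$. On the other hand, consider a copy of $\tau$ in $\sigma[\rho]$ strictly northeast of a cell $(i,j)$. If none of its points lies in $D$, then it is a copy in $\sigma$, so $(i,j)\in D$. If one of its points lies in $D$, then $(i,j)$ is southwest of a cell of $D$, and again $(i,j)\in D$. This proves (i).

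A copy of $\alpha$ in $\sigma[\rho]$ is the initial part of a copy of $\alpha\oplus\tau$ if and only if its corner lies in $D(\sigma[\rho])=D$. In that case all of its points lie in $D$. So these copies of $\alpha$ are exactly the copies of $\alpha$ in the transversal $\rho$ of $\mu$. This proves (ii).

Every point weakly southwest of a point in $D$ also lies in $D$. Hence the points of $\sigma[\rho]$ in $D$ have the same ranks as in $\rho$. Now let $(i,j)$ be an outer point. Since $(i,j)\notin D$, no point in $D$ is both to the right of it and above it. The number of points of $\sigma[\rho]$ that lie in $D$ and are southwest of $(i,j)$ is therefore
$$|X|-|\{i'\in X\mid i'>i\}|-|\{j'\in Y\mid j'>j\}|.$$
This number does not depend on $\rho$, and neither does the number of outer points weakly southwest of $(i,j)$. This proves (iii). \qed

\medskip
We can now apply Theorem \ref{thm-board} to the inner points.

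\begin{theo}\label{thm-sum}
For every nonempty permutation $\tau$ and every Ferrers board $\lambda$, the map
$$\psi(\sigma)=\sigma[\phi_\mu(\bar\sigma)]$$
is a bijection from $S_\lambda(231\oplus\tau)$ to $S_\lambda(312\oplus\tau)$ such that $\Rank\psi(\sigma)=\Rank\sigma$. Here $\phi_\mu$ is understood to be the identity when $\mu$ is empty.
\end{theo}

\pf By Lemma \ref{lem-transfer}(i), the transversals $\sigma[\rho]$ with $\rho\in S_\mu$ are exactly those with the same set $D(\sigma)$ and the same outer points as $\sigma$. So the sets $\{\sigma[\rho]\mid\rho\in S_\mu\}$ partition $S_\lambda$. By (ii) and Theorem \ref{thm-board}, within each of these sets $\psi$ maps the transversals avoiding $231\oplus\tau$ bijectively onto those avoiding $312\oplus\tau$. By (iii) and Theorem \ref{thm-board}, it preserves $\Rank$. \qed

\medskip
For example, let $\tau=1$, let $\lambda$ be the square board of order $7$, and let $\sigma=6\,3\,1\,5\,7\,2\,4\in S_7(2314)$. The outer entries are $7$ and $4$. We have $\mu=(5,5,5,5,3)$ and $\bar\sigma=5\,3\,1\,4\,2$, so the example in Section 3 gives $\psi(\sigma)=3\,5\,6\,2\,7\,1\,4\in S_7(3124)$. The Lehmer codes of $\sigma$ and $\psi(\sigma)$ are $(1,1,1,3,5,2,4)$ and $(1,2,3,1,5,1,4)$, and both permutations have eleven inversions.

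Square boards give the counterexamples to the conjecture of Dokos et al.\ \cite{DDJSS}.

\begin{theo}\label{thm-main}
For every permutation $\tau$, the patterns $231\oplus\tau$ and $312\oplus\tau$ are inv-Wilf equivalent. The equivalence is trivial if and only if $\tau=\tau^{-1}$. Hence there are nontrivial inv-Wilf equivalences between single patterns of every length $k\geq 6$.
\end{theo}

\pf The equivalence follows from (\ref{inv-rank}) and Theorem \ref{thm-sum}, or from Theorem \ref{thm-board} if $\tau$ is empty. For any permutations $\alpha$ and $\beta$,
$$(\alpha\oplus\beta)^{-1}=\alpha^{-1}\oplus\beta^{-1},\qquad(\alpha\oplus\beta)^{rc}=\beta^{rc}\oplus\alpha^{rc}.$$
Each of these two symmetries exchanges $231$ and $312$. So the patterns trivially equivalent to $231\oplus\tau$ are
\begin{equation}\label{four}
231\oplus\tau,\qquad 312\oplus\tau^{-1},\qquad \tau^{rc}\oplus312,\qquad(\tau^{rc})^{-1}\oplus231.
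\end{equation}
If $\tau=\tau^{-1}$, then $312\oplus\tau$ is the second of them.

Assume that $\tau\neq\tau^{-1}$. Then $\tau$ has length at least three, and $312\oplus\tau$ differs from the first two patterns in (\ref{four}). If it equals the third, then $\tau=\eta\oplus312$ for some possibly empty $\eta$, and the third pattern is $231\oplus\eta^{rc}\oplus312$. If it equals the fourth, then $\tau=\eta\oplus231$, and the fourth pattern is $231\oplus(\eta^{rc})^{-1}\oplus231$. In both cases the pattern begins with the entry $2$, whereas $312\oplus\tau$ begins with $3$. So the equivalence is nontrivial. Finally, $S_{k-3}$ contains a permutation $\tau\neq\tau^{-1}$ whenever $k\geq6$. \qed

\medskip
The exchange can be made at either end of a pattern, so one inv-Wilf class may contain four trivial classes.

\begin{coro}\label{cor-ends}
For every permutation $\tau$, the four patterns $\alpha\oplus\tau\oplus\beta$ with $\alpha,\beta\in\{231,312\}$ are inv-Wilf equivalent. If $\tau$, $\tau^{-1}$, $\tau^{rc}$ and $(\tau^{rc})^{-1}$ are distinct, then no two of the four patterns are trivially equivalent.
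\end{coro}

\pf Theorem \ref{thm-main} allows us to change $\alpha$. Applied to $(\alpha\oplus\tau\oplus\beta)^{rc}$, it allows us to change $\beta$. Each of the three nonidentity trivial symmetries sends $\alpha\oplus\tau\oplus\beta$ to a pattern of the same form whose middle part is the image of $\tau$. Under the stated hypothesis, this image is not $\tau$. \qed

\medskip
Finally, we classify the patterns of length six. They form $(720+76+76+48)/4=230$ trivial classes, by Burnside's lemma. We use the following results of Baxter and Jaggard \cite[Section 5.3]{BJ}, which rest in part on their computations for $n\leq11$. Two different trivial classes in $S_6$ can be even-Wilf equivalent only if they are represented in the same line of the table below, or in the same line of the table obtained by reversing every pattern. The equivalences in the first five lines of both tables are proved in \cite{BJ}, and those in the last line are conjectured there. We have added the inversion numbers.
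\[
\begin{array}{l|l}
\text{patterns} & \text{inversion numbers}\\ \hline
543216,\ 432156 & 10,\ 6\\
213564,\ 321564 & 3,\ 5\\
213456,\ 321456 & 1,\ 3\\
213546,\ 321546 & 2,\ 4\\
213465,\ 321465,\ 321654 & 2,\ 4,\ 6\\
231564,\ 312564 & 4,\ 4
\end{array}
\]

\begin{coro}\label{cor-six}
The patterns of length six form exactly $216$ even-Wilf classes and exactly $228$ inv-Wilf classes. Up to trivial equivalence, the only nontrivial inv-Wilf equivalences among them are that of $231564$ with $312564$ and that of $465132$ with $465213$.
\end{coro}

\pf Reversing a pattern replaces $I_n(\pi;q)$ by $q^{\binom n2}I_n(\pi;q^{-1})$. So both stated equivalences follow from Theorem \ref{thm-main} with $\tau=231$. Since inv-Wilf equivalence implies even-Wilf equivalence, each line of the two tables represents one even-Wilf class. This gives $230-14=216$ classes. Taking $n=6$ in the definition shows that inv-Wilf equivalent patterns of length six have the same inversion number. Hence the first five lines of the two tables contain no inv-Wilf equivalence, and there are $230-2=228$ inv-Wilf classes. \qed

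\begin{thebibliography}{99}

\bibitem{BWX} J. Backelin, J. West and G. Xin, Wilf-equivalence for singleton classes, Adv. Appl. Math. 38 (2007) 133--148.

\bibitem{BJ} A.M. Baxter and A.D. Jaggard, Pattern avoidance by even permutations, Electron. J. Combin. 18(2) (2011) P28, arXiv:1106.3653.

\bibitem{BE} J. Bloom and S. Elizalde, Pattern avoidance in matchings and partitions, Electron. J. Combin. 20(2) (2013) P5.

\bibitem{BS} J. Bloom and D. Saracino, A simple bijection between 231-avoiding and 312-avoiding placements, arXiv:1110.2564.

\bibitem{Bona} M. B\'ona, Exact enumeration of 1342-avoiding permutations: a close link with labeled trees and planar maps, J. Combin. Theory Ser. A 80 (1997) 257--272.

\bibitem{Chan} J.H.C. Chan, An infinite family of inv-Wilf-equivalent permutation pairs, European J. Combin. 44 (2015) 57--76.

\bibitem{CGG} W.Y.C. Chen, G.Z. Gong and J.J.F. Guo, The sorting index and permutation codes, Adv. Appl. Math. 50 (2013) 367--389.

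\bibitem{CJS} R. Cori, B. Jacquard and G. Schaeffer, Description trees for some families of planar maps, in: Proc. 9th Conference on Formal Power Series and Algebraic Combinatorics, Vienna, 1997, pp. 196--208.

\bibitem{DDJSS} T. Dokos, T. Dwyer, B.P. Johnson, B.E. Sagan and K. Selsor, Permutation patterns and statistics, Discrete Math. 312 (2012) 2760--2775.

\bibitem{FH} D. Foata and G.-H. Han, New permutation coding and equidistribution of set-valued statistics, Theoret. Comput. Sci. 410 (2009) 3743--3750.

\bibitem{Jel} V. Jel\'{\i}nek, Dyck paths and pattern-avoiding matchings, European J. Combin. 28 (2007) 202--213.

\bibitem{KZ} A. Kasraoui and J. Zeng, Distribution of crossings, nestings and alignments of two edges in matchings and partitions, Electron. J. Combin. 13 (2006) R33.

\bibitem{Lehmer} D.H. Lehmer, Teaching combinatorial tricks to a computer, in: Proc. Sympos. Appl. Math., Vol. 10, Amer. Math. Soc., Providence, RI, 1960, pp. 179--193.

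\bibitem{SS} B.E. Sagan and C.D. Savage, Mahonian pairs, J. Combin. Theory Ser. A 119 (2012) 526--545.

\bibitem{SW} Z. Stankova and J. West, A new class of Wilf-equivalent permutations, J. Algebraic Combin. 15 (2002) 271--290.

\bibitem{Tron} W. Trongsiriwat, Permutation statistics and multiple pattern avoidance, arXiv:1309.3028.

\end{thebibliography}
\end{document}
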